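\documentclass[12pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\begin{document}

\centerline{\bf Euler characteristics and translation invariance of}

\smallskip
\centerline{\bf perverse sheaves on abelian varieties}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $X$ be an abelian variety and $K$ a simple $\overline\Q_\ell$-adic perverse sheaf on $X$, both defined over a finitely generated field. Weissauer proved that $\chi(X,K)\geq 0$, and that $\chi(X,K)=0$ forces $K$ to be invariant under a nonzero abelian subvariety. We give a short proof of this theorem. The classes in $H^1(X)$ act as derivations on a graded algebra attached to $K$, and Hopf's argument for H-spaces then yields the invariance. The inequality and the generic vanishing theorem follow from it. The only deep results used are the decomposition theorem and the hard Lefschetz theorem, on which the original proof also depends.
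\end{abstract}

\bigskip
In characteristic zero, the inequality $\chi(X,K)\geq 0$ for a perverse sheaf $K$ on an abelian variety $X$ is due to Franecki and Kapranov [FK]. The simple perverse sheaves with $\chi(X,K)=0$ were determined in [KrW], [W3] and [Sch] with the help of $D$-modules. Weissauer [W1] obtained both results in arbitrary characteristic, in the following form. Here $k$ is an algebraically closed field, and the coefficient field is $\Lambda=\overline\Q_\ell$ for a prime $\ell$ invertible in $k$.

\bigskip
{\bf Main Theorem}. {\it Let $X$ be an abelian variety over $k$ and let $K$ be a simple perverse sheaf on $X$. Suppose that both are defined over a subfield $\kappa\subseteq k$ which is finitely generated over its prime field. Then $\chi(X,K)\geq 0$. If equality holds, there is an abelian subvariety $A\neq 0$ of $X$ with $T_x^*(K)\cong K$ for all $x\in A(k)$.}

\medskip
The proof in [W1] starts from the decomposition theorem and the hard Lefschetz theorem. In addition it uses the Fourier--Mellin transform over an Iwasawa algebra, a convexity lemma from [W], a Chebotarev argument from [W2], Drinfeld's theorem on companions, and a study of Frobenius stable germs of $\ell$-adic analytic spaces. Esnault and Kerz [EK] later described all Frobenius stable closed subsets of the character space, again by $\ell$-adic analysis, and deduced vanishing theorems in the spirit of [BSS]. By way of characteristic cycles, the inequality [DM, prop.~3.7] and generic vanishing [RS] are now known without any hypothesis on the field of definition, which is more than we prove. For the translation invariance in positive characteristic we know of no earlier proof besides that of [W1]. The extension to semiabelian varieties in [Z1] takes the abelian case as an input.

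\medskip
We keep the decomposition theorem and the hard Lefschetz theorem, and use none of the other tools just listed. We also reverse the order of the two assertions. The coevaluation of $K$ singles out one summand $P[\nu]$ of the convolution of $K$ with its dual. Let $A$ be the abelian subvariety generated by the support of $P$. The point of the proof is the estimate
$$ \dim(A)\ \leq\ \nu\ .$$
It holds because $H^1(A,\Lambda)$ provides $2\dim(A)$ independent odd derivations of a graded algebra that vanishes in degrees below $-2\nu$. One adjunction turns this estimate into the invariance of $K$ under $A$. A trace computation then gives the next theorem, and with it the inequality.

\medskip
{\bf Vanishing Theorem}. {\it Let $X$ and $\kappa$ be as above, and let $K$ be any perverse sheaf on $X$ defined over $\kappa$. Then for most characters $\psi\colon\pi_1(X)\to\Lambda^*$ one has $H^i(X,K\otimes{\cal L}_\psi)=0$ for all $i\neq 0$.}

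\medskip
Characters are continuous, and ${\cal L}_\psi$ is the local system of rank one attached to $\psi$. As in [KrW], a statement holds for {\it most} characters if it holds outside a finite union of sets of the form $\{\psi : \psi\vert_{\pi_1(A_j)}=\psi_j\}$, with abelian subvarieties $A_j\neq 0$ and characters $\psi_j$ of $\pi_1(A_j)$.

\medskip
Several ideas below are borrowed, although we prove everything that we need of them. The sheaf $P$ is Weissauer's monoidal component. The splitting in lemma~\ref{monoid}, the multiplicity one argument in lemma~\ref{algebra}, and the passage from $\nu=\dim(X)$ to invariance under $X$ are all in [W]. The statement of lemma~\ref{trace} and the deduction of generic vanishing from it by convolution powers come from [KrW]. In place of the Tannaka supergroups used there, we use the familiar argument that negligible morphisms form a tensor ideal [AK]. The role of cup products with $H^1$ in generic vanishing goes back to [GrL], and the induction in proposition~\ref{hopf} is modelled on [H]. What seems to be new is the algebra with derivations of lemma~\ref{algebra} and its use to bound the support of $P$.

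\bigskip
{\it Convolution}. We first recall the formal background. Let $X$ be an abelian variety of dimension $g$ over $k$, with group law $a$. Tate twists are omitted. In $D_c^b(X,\Lambda)$, decompositions into indecomposable objects exist and are unique. For perverse sheaves $K,L$ we have $H^i(X,K)=0$ for $\vert i\vert>g$, and
\begin{equation}\label{neg}
\Hom(K,L[n])=0\quad\mbox{ for } n<0\ .
\end{equation}
If $K$ and $L$ are simple, then $\End(K)=\Lambda$, every nonzero morphism $K\to L$ is an isomorphism, and $K\boxtimes L$ is simple. See [BBD].

\medskip
With the product $K*L=Ra_*(K\boxtimes L)$, the category $D_c^b(X,\Lambda)$ is rigid symmetric monoidal. Its unit is the skyscraper sheaf $\delta_0$, and the dual of $K$ is $K^\vee=(-id_X)^*D(K)$. This is a formal consequence of Verdier duality, the K\"unneth formula and the properness of $a$; see [W4], [KrW], and also [BD]. Put $K_\psi=K\otimes{\cal L}_\psi$. A trivialization of ${\cal L}_\psi$ at $0$ determines an isomorphism $a^*{\cal L}_\psi\cong{\cal L}_\psi\boxtimes{\cal L}_\psi$, which makes $K\mapsto H^\bullet(X,K_\psi)$ a tensor functor to graded vector spaces. Tensor functors preserve traces, so for every character $\psi$
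\begin{equation}\label{dim}
\chi(X,K_\psi)\ =\ \tr(1_K)\ =\ \chi(X,K)\ .
\end{equation}

Morphisms $K\to L[n]$ are composed and convolved according to the Koszul sign rule; none of these signs affects the argument. A class $c\in H^n(X,\Lambda)$ defines by cup product a morphism $c_K\colon K\to K[n]$, which is natural in $K$. For $v\in H^1(X,\Lambda)$ we have $a^*v=p_1^*v+p_2^*v$. Hence the projection formula gives the Leibniz rule
\begin{equation}\label{leibniz}
v_{K*L}\ =\ v_K*1_L+1_K*v_L\ .
\end{equation}

\medskip
{\it Axiomatic setting}. Fix an ample class $\eta\in H^2(X,\Lambda)$. From now on ${\bf P}$ denotes a class of semisimple perverse sheaves on $X$, closed under direct summands and under $K\mapsto K^\vee$, such that for all $K,L\in{\bf P}$:
\begin{itemize}
\item[(D)] $K*L\cong\bigoplus_n \pH^n(K*L)[-n]$, and every $\pH^n(K*L)$ is in ${\bf P}$.
\item[(L)] $(\eta^n)_K*1_L$ induces an isomorphism $\pH^{-n}(K*L)\cong\pH^n(K*L)$ for $n\geq 0$.
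\end{itemize}
The example needed for the main theorem is supplied by the following result.

\medskip
{\bf Decomposition and hard Lefschetz theorem}. {\it Let $f\colon Y\to Y'$ be a projective morphism of varieties over $k$ and $F$ a semisimple perverse sheaf on $Y$, all defined over a finitely generated field $\kappa$. Then $Rf_*F$ is a direct sum of shifts of simple perverse sheaves. For $n\geq0$, the $n$-th power of the Chern class of an $f$-ample line bundle induces an isomorphism $\pH^{-n}(Rf_*F)\cong\pH^n(Rf_*F)$.}

\medskip
For finite $\kappa$ this is [BBD, 5.3.8, 5.4.5, 5.4.10] together with the purity theorem [La, cor.~VII.8]. The general case follows by the specialization method of [BBD, \S 6]; see [Dr], [SZ, \S 3.3], and [Z2, \S 4] for a complete account.

\medskip
Suppose that $X$ is defined over a finitely generated field $\kappa$. Let ${\bf P}_\kappa$ consist of the direct summands of those semisimple perverse sheaves on $X$ which are defined over $\kappa$. Then ${\bf P}_\kappa$ satisfies the axioms. Indeed, (D) and (L) pass to direct summands, so we may assume that $K$ and $L$ are defined over $\kappa$ and apply the theorem to $f=a$ and $F=K\boxtimes L$. The class $p_1^*\eta$ is $a$-ample, since $(p_1,a)$ is an automorphism of $X\times X$.

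\bigskip
{\it Monoidal perverse sheaves}. Fix a simple $K\in{\bf P}$. By (D), the complex $K*K^\vee$ is a direct sum of shifts of simple objects of ${\bf P}$. Since
$$\Hom(\delta_0,K*K^\vee)\ =\ \End(K)\ =\ \Lambda\ ,$$
exactly one of these summands receives a nonzero morphism from $\delta_0$. Write it as $M=P[\nu]$, with $P\in{\bf P}$ simple. The coevaluation of $K$ then factors as
$$ \delta_0\ \stackrel{e}{\longrightarrow}\ M\ \hookrightarrow\ K*K^\vee\ ,\qquad\mbox{ and }\quad \Hom(\delta_0,M)=\Lambda\cdot e\neq 0\ .$$

\begin{Lemma}\label{monoid}
a) If $M\cong\delta_0$, then $\chi(X,K)\neq 0$.

b) Let $S$ be a direct summand of $K*L$ for some complex $L$. Then the morphism $e*1_S\colon S\to M*S$ has a left inverse, and every morphism $\delta_0\to S$ factors through $e$.

c) There is a morphism $\mu\colon M*M\to M$ with $\mu\circ(e*1_M)=1_M=\mu\circ(1_M*e)$.
\end{Lemma}

{\it Proof}. a) In this case the coevaluation has a left inverse. This inverse is a multiple of the evaluation, which spans $\Hom(K*K^\vee,\delta_0)\cong\End(K)$. So the composite $\tr(1_K)$ of coevaluation and evaluation is not zero.

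b) The composite $K\to K*K^\vee*K\to K$ of coevaluation and evaluation is the identity, and it factors through $e*1_K$. So $e*1_K$ has a left inverse. This property passes from $K$ to $K*L$, and then to $S$. If $\rho$ is a left inverse of $e*1_S$, every $x\colon\delta_0\to S$ satisfies
$$x\ =\ \rho\circ(e*1_S)\circ x\ =\ \rho\circ(1_M*x)\circ e\ .$$

c) By b) we can choose a left inverse $\mu$ of $e*1_M$. The endomorphism $\mu\circ(1_M*e)$ of $M$ is a scalar. This scalar is $1$, because $\mu\circ(1_M*e)\circ e=\mu\circ(e*1_M)\circ e=e$. \qed

\bigskip
{\it Derivations}. Put $N=M*M$ and $u=e*e\colon\delta_0\to N$. Define $m\colon N*N\to N$ by interchanging the two middle factors of $M*M*M*M$ and then applying $\mu*\mu$. The formula $x\cdot y=m\circ(x*y)$ makes
$$ C\ =\ \bigoplus_n C^n\ ,\qquad C^n=\Hom(\delta_0,N[n]) $$
a graded algebra, and $u$ is its unit by lemma~\ref{monoid}c). Associativity is neither claimed nor needed.

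\medskip
Let $v\in H^1(X,\Lambda)$. Since $v_{\delta_0}=0$, naturality and the Leibniz rule (\ref{leibniz}) give
$$ v_M\circ e=0\ ,\qquad v_M\circ\mu=\mu\circ(v_M*1_M+1_M*v_M)\ .$$
Now let $v$ act on the {\it first factor} of $N$ only, by $D_v=v_M*1_M\colon N\to N[1]$. The last two identities imply
\begin{equation}\label{first}
D_v\circ(e*1_M)=0\ ,\qquad D_v\circ m=m\circ(D_v*1_N+1_N*D_v)\ .
\end{equation}
So the operator $\partial_v(x)=D_v\circ x$ on $C$ has degree one, depends linearly on $v$, and satisfies
\begin{equation}\label{der}
\partial_v(u)=0\ ,\qquad \partial_v(x\cdot y)=\partial_v(x)\cdot y+(-1)^{\deg(x)}\,x\cdot\partial_v(y)\ .
\end{equation}

Let $J^n$ be the space of all $x\in C^n$ such that $f\circ x=0$ for every $f\colon N[n]\to M$. By its definition, $J=\bigoplus_n J^n$ is stable under composition with arbitrary morphisms $N\to N[j]$. The operator $\partial_v$ is such a composition. So are left and right multiplication by a homogeneous $y\in C$, which are given up to sign by $m\circ(y*1_N)$ and $m\circ(1_N*y)$. Hence the product and the derivations $\partial_v$ descend to
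$$ B\ =\ C/J\ .$$
The example to keep in mind is $P=\Lambda_A[\dim(A)]$ for an abelian subvariety $A$. There $B^{-n}$ is the homology $H_n(A,\Lambda)$ with the Pontryagin product, and $\partial_v$ is the cap product with $v$.

\begin{Lemma}\label{algebra}
a) $B^n=0$ for $n<-2\nu$.

b) $B^0$ has dimension one and is spanned by $u$.

c) If $v_P\neq 0$, then $\partial_v\colon B^{-1}\to B^0$ is not zero.
\end{Lemma}

{\it Proof}. a) By rigidity $C^n=\Hom(P^\vee,P[2\nu+n])$, so (\ref{neg}) applies.

\medskip
b) The multiplicity of $M$ in $N=P*P[2\nu]$ is the multiplicity of $P$ in $\pH^{\nu}(P*P)$. By (L) it equals the multiplicity of $P$ in $\pH^{-\nu}(P*P)$, which is that of $M$ in $P*P$. This is at most one, since $\Hom(\delta_0,M)\neq 0$ and since $\Hom(\delta_0,P*P)=\Hom(P^\vee,P)$ has dimension at most one. Therefore
\begin{equation}\label{split}
N\ =\ M\ \oplus\ \bigoplus_i S_i\ ,
\end{equation}
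where the first summand has inclusion $e*1_M$ and projection $\mu$, and where the $S_i$ are shifts of simple perverse sheaves with $S_i\not\cong M$.

Every composite $M\to S_i\to M$ is zero, for otherwise $M$ would be a summand of $S_i$. Every morphism $\delta_0\to S_i$ factors through $e$ by lemma~\ref{monoid}b), as $S_i$ is a summand of $K*(K^\vee*M)$. Hence $\Hom(\delta_0,S_i)\subseteq J^0$. The first summand of (\ref{split}) contributes $\Lambda\cdot u$ to $C^0$, and $u\notin J^0$ because $\mu\circ u=e\neq 0$.

\medskip
c) We have
$$ 0\ \neq\ v_M\ =\ \mu\circ(1_M*e)\circ v_M\ =\ (\mu\circ D_v)\circ(1_M*e)\ .$$
By (\ref{first}), the morphism $\mu\circ D_v$ vanishes on the first summand of (\ref{split}). So for some $i$ the composite
$$ P[\nu]\ \longrightarrow\ S_i\ \longrightarrow\ P[\nu+1] $$
of the components of $1_M*e$ and $\mu\circ D_v$ is not zero. Write $S_i=Q[n]$ with $Q$ simple perverse. Then $\nu\leq n\leq\nu+1$ by (\ref{neg}). For $n=\nu$ the first arrow would be an isomorphism, contrary to $S_i\not\cong M$. Hence $n=\nu+1$, and the second arrow is an isomorphism. Its inverse gives $s\colon M\to N[-1]$ with $\mu\circ D_v\circ s=1_M$. Then $\xi=s\circ e\in C^{-1}$ satisfies $\mu\circ\partial_v(\xi)=e\neq 0$, so $\partial_v(\xi)\notin J^0$. \qed

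\medskip
The support $Z$ of $P$ is irreducible, and it contains $0$ because $e\neq 0$. The increasing sequence of the sums $Z+\cdots+Z$ therefore stabilizes at an abelian subvariety $A$ of $X$. Put $d=\dim(A)$.

\begin{Proposition}\label{hopf}
We have $d\leq\nu$.
\end{Proposition}

{\it Proof}. Choose $v_1,\dots,v_{2d}\in H^1(X,\Lambda)$ which restrict to a basis of $H^1(A,\Lambda)$, and write $\partial_i=\partial_{v_i}$. A nontrivial linear combination $v$ of the $v_i$ has $v_P\neq 0$, by the elementary lemma~\ref{support} of the appendix. So by lemma~\ref{algebra} the linear forms $\partial_i\colon B^{-1}\to B^0=\Lambda\cdot u$ are linearly independent. Choose $\xi_1,\dots,\xi_{2d}\in B^{-1}$ with $\partial_i(\xi_i)=u$ and $\partial_i(\xi_j)=0$ for $i\neq j$. Define $x_r\in B^{-r}$ by
$$ x_0=u\ ,\qquad x_r=\xi_r\cdot x_{r-1}\quad\mbox{ for } 1\leq r\leq 2d\ .$$
By (\ref{der}) and induction on $r$ we get $\partial_i(x_r)=0$ for $i>r$, and then $\partial_r(x_r)=x_{r-1}$. Since $x_0\neq 0$, no $x_r$ is zero. Thus $B^{-2d}\neq 0$, and lemma~\ref{algebra}a) gives $d\leq\nu$. \qed

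\bigskip
{\it Translation invariance}. We view $P$ as a perverse sheaf on $A$, and we write $b\colon A\times X\to X$ for the addition map.

\begin{Theorem}\label{invariance}
For simple $K\in{\bf P}$, with $P$ and $A$ as above, there is an isomorphism
\begin{equation}\label{equivariant}
P\boxtimes K\ \cong\ b^*(K)[d]
\end{equation}
on $A\times X$. In particular $T_x^*(K)\cong K$ for all $x\in A(k)$. If $\chi(X,K)=0$, then $A\neq 0$.
\end{Theorem}

{\it Proof}. Lemma~\ref{monoid}b) provides a nonzero morphism $Rb_*(P\boxtimes K)[\nu]=M*K\to K$. The map $b$ is proper and smooth of relative dimension $d$, so $b^*[2d]$ is right adjoint to $Rb_*$. We obtain a nonzero morphism
$$ P\boxtimes K\ \longrightarrow\ \bigl(b^*(K)[d]\bigr)[d-\nu]\ .$$
Both $P\boxtimes K$ and $b^*(K)[d]$ are simple perverse sheaves, the second being the pullback of $\Lambda_A[d]\boxtimes K$ under the automorphism $(p_1,b)$ of $A\times X$. So $d\geq\nu$ by (\ref{neg}). By proposition~\ref{hopf} we get $d=\nu$, and the morphism is an isomorphism.

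Restriction to $\{x\}\times X$ gives $P_x\otimes_\Lambda K\cong T_x^*(K)[d]$. The left side is a direct sum of shifts of $K$, and $T_x^*(K)$ is a simple perverse sheaf. Hence $T_x^*(K)\cong K$. Finally, if $A=0$, then $P\cong\delta_0$ and $\nu=d=0$, so $\chi(X,K)\neq 0$ by lemma~\ref{monoid}a). \qed

\begin{Corollary}\label{acyclic}
If $K\in{\bf P}$ is simple with $\chi(X,K)=0$, then $H^\bullet(X,K_\psi)=0$ for most characters $\psi$.
\end{Corollary}

{\it Proof}. Tensor (\ref{equivariant}) with $b^*{\cal L}_\psi$ and take the direct image under the projection to $A$. This gives
$$ P_\psi\otimes_\Lambda R\Gamma(X,K_\psi)\ \cong\ \Lambda_A[d]\otimes_\Lambda R\Gamma(X,K_\psi)\ .$$
If $R\Gamma(X,K_\psi)\neq 0$, a comparison of simple constituents shows $P_\psi\cong\Lambda_A[d]$. This determines the restriction of $\psi$ to $\pi_1(A)$, and $A\neq 0$ by theorem~\ref{invariance}. \qed

\bigskip
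{\it Generic vanishing}. The sheaves of corollary~\ref{acyclic} are the only obstruction to the perversity of a convolution product.

\begin{Lemma}\label{trace}
For $K,L\in{\bf P}$ and $n\neq 0$, every simple summand $Q$ of $\pH^{-n}(K*L)$ satisfies $\chi(X,Q)=0$.
\end{Lemma}

{\it Proof}. By (L) we may assume $n>0$. Put $c=(\eta^n)_K\colon K\to K[2n]$. By (D) and (L) there are morphisms
$$ Q[n]\ \stackrel{i}{\longrightarrow}\ K*L\ \xrightarrow{\ c*1_L\ }\ K[2n]*L\ \stackrel{q}{\longrightarrow}\ Q[n] $$
whose composite induces the identity on $\pH^{-n}$, and hence is the identity. Let $h$ be the partial trace of $i\circ q$ over $L$, that is, the composite
$$ K[2n]\ \longrightarrow\ K[2n]*L*L^\vee\ \xrightarrow{\ (i\circ q)*1\ }\ K*L*L^\vee\ \longrightarrow\ K\ .$$
By (\ref{neg}) we have $h=0$. The cyclic invariance of the trace now gives
$$ (-1)^n\chi(X,Q)\ =\ \tr(1_{Q[n]})\ =\ \tr\bigl(i\circ q\circ(c*1_L)\bigr)\ =\ \tr(h\circ c)\ =\ 0\ ,$$
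as claimed. \qed

\begin{Theorem}\label{vanishing}
Let $K\in{\bf P}$. Then $H^\bullet(X,K_\psi)$ is concentrated in degree zero for most characters $\psi$, and $\chi(X,K)\geq 0$.
\end{Theorem}

{\it Proof}. Define objects of ${\bf P}$ by $K^{(1)}=K$ and $K^{(r+1)}=\pH^0(K^{(r)}*K)$. The perverse sheaves $\pH^n(K^{(r)}*K)$ with $n\neq 0$ and $1\leq r\leq g$ have finitely many simple summands $Q$ altogether. By lemma~\ref{trace} and corollary~\ref{acyclic}, most $\psi$ satisfy $H^\bullet(X,Q_\psi)=0$ for all these $Q$. For such $\psi$, axiom (D) and induction on $r$ give
$$ H^\bullet(X,K_\psi)^{\otimes(g+1)}\ \cong\ H^\bullet\bigl(X,(K^{(g+1)})_\psi\bigr)\ .$$
The right side is the cohomology of a perverse sheaf, so it lies in the degrees $[-g,g]$. If $H^i(X,K_\psi)\neq 0$, the left side is nonzero in degree $(g+1)i$. Hence $i=0$.

At least one such $\psi$ exists, by lemma~\ref{exist} of the appendix. For this character, (\ref{dim}) gives $\chi(X,K)=\dim_\Lambda H^0(X,K_\psi)\geq 0$. \qed

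\bigskip
{\it Proof of the main theorem}. The given sheaf $K$ lies in ${\bf P}_\kappa$. Theorem~\ref{vanishing} gives the inequality, and theorem~\ref{invariance} gives the translation invariance. \qed

\medskip
{\it Proof of the vanishing theorem}. A simple perverse sheaf over $\kappa$ becomes semisimple over $k$, by Clifford's theorem applied to the local system that defines it. So $K$ has a finite filtration with graded pieces in ${\bf P}_\kappa$. Now use theorem~\ref{vanishing} and the long exact cohomology sequences. \qed

\medskip
{\it Remark}. In characteristic zero the class of all semisimple perverse sheaves satisfies (D) and (L), by [Mo] and [Dr, 1.7]. There the same proof gives both theorems without any hypothesis on the field of definition.

\bigskip
\goodbreak
\centerline{\bf Appendix}

\bigskip
We prove the two elementary facts about $H^1$ that were used above. For a smooth connected variety $Y$, the space $H^1(Y,\Lambda)$ consists of the continuous homomorphisms $\pi_1(Y)\to\Lambda$. For an abelian subvariety $A\subseteq X$, the restriction $H^1(X,\Q_\ell)\to H^1(A,\Q_\ell)$ is surjective by Poincar\'e's reducibility theorem.

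\begin{Lemma}\label{support}
Let $P$ be a simple perverse sheaf on $X$ whose support $Z$ contains $0$ and generates the abelian subvariety $A$. If $v\in H^1(X,\Lambda)$ satisfies $v_P=0$, then $v\vert_A=0$.
\end{Lemma}

{\it Proof}. On some smooth dense open subset $U$ of $Z$, the sheaf $P$ is a shift of a local system $E\neq 0$. By assumption $v\vert_U$ maps to zero in $\Hom(E,E[1])=H^1(U,E^\vee\otimes E)$. Applying the trace $E^\vee\otimes E\to\Lambda_U$, we get ${\rm rank}(E)\cdot v\vert_U=0$, so $v\vert_U=0$. For large $r$ the sum map $\sigma\colon U^r\to A$ is dominant, and $\sigma^*(v\vert_A)=\sum_j p_j^*(v\vert_U)=0$. Under a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index. So the homomorphism $v\vert_A\colon\pi_1(A)\to\Lambda$ vanishes on a subgroup of finite index, and hence is zero. \qed

\begin{Lemma}\label{exist}
A statement that holds for most characters holds for at least one.
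\end{Lemma}

{\it Proof}. Let $(A_j,\psi_j)$ be the finitely many pairs that describe the exceptions. Since $A_j\neq0$, the classes vanishing on $A_j$ form a proper subspace of $H^1(X,\Q_\ell)$. Hence some continuous homomorphism $v\colon\pi_1(X)\to\Z_\ell$ is nonzero on every $\pi_1(A_j)$. The characters $\exp(t\cdot v)$ with $t\in\ell^2\Z_\ell$ have pairwise distinct restrictions to each $\pi_1(A_j)$, so only finitely many of them are exceptions. \qed

\bigskip
\goodbreak
\centerline{\bf References}

\bigskip\noindent
[AK] Andr\'e Y., Kahn B., {\it Nilpotence, radicaux et structures mono\"{\i}dales}, Rend. Sem. Mat. Univ. Padova 108 (2002), 107--291

\medskip\noindent
[BBD] Beilinson A., Bernstein J., Deligne P., {\it Faisceaux pervers}, Ast\'erisque 100 (1982)

\medskip\noindent
[BSS] Bhatt B., Schnell C., Scholze P., {\it Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. 24 (2018), 63--84

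\medskip\noindent
[BD] Boyarchenko M., Drinfeld V., {\it A duality formalism in the spirit of Grothendieck and Verdier}, Quantum Topol. 4 (2013), 447--489

\medskip\noindent
[DM] Debarre O., Moonen B., {\it B\'ezout's theorem for abelian varieties}, arXiv:2509.14940

\medskip\noindent
[Dr] Drinfeld V., {\it On a conjecture of Kashiwara}, Math. Res. Lett. 8 (2001), 713--728

\medskip\noindent
[EK] Esnault H., Kerz M., {\it \'Etale cohomology of rank one $\ell$-adic local systems in positive characteristic}, Selecta Math. 27 (2021); arXiv:1908.08291

\medskip\noindent
[FK] Franecki J., Kapranov M., {\it The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. 104 (2000), 171--180

\medskip\noindent
[GrL] Green M., Lazarsfeld R., {\it Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407

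\medskip\noindent
[H] Hopf H., {\it \"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen}, Ann. of Math. 42 (1941), 22--52

\medskip\noindent
[KrW] Kr\"amer T., Weissauer R., {\it Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. 24 (2015), 531--568

\medskip\noindent
[La] Lafforgue L., {\it Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241

\medskip\noindent
[Mo] Mochizuki T., {\it Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. 185 (2007)

\medskip\noindent
[RS] Roy Choudhury A., Shuddhodan K.~V., {\it Artin vanishing along the $\ell$-adic tower of an abelian variety}, arXiv:2609.35404

\medskip\noindent
[Sch] Schnell C., {\it Holonomic $D$-modules on abelian varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. 121 (2015), 1--55

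\medskip\noindent
[SZ] Sun S., Zheng W., {\it Parity and symmetry in intersection and ordinary cohomology}, Algebra Number Theory 10 (2016), 235--307

\medskip\noindent
[W] Weissauer R., {\it On the rigidity of BN-sheaves}, arXiv:1204.1929

\medskip\noindent
[W1] Weissauer R., {\it Vanishing theorems for constructible sheaves on abelian varieties over finite fields}, Math. Ann. 365 (2016), 559--578; arXiv:1407.0844

\medskip\noindent
[W2] Weissauer R., {\it Why certain Tannaka groups attached to abelian varieties are almost connected}, arXiv:1207.4039

\medskip\noindent
[W3] Weissauer R., {\it Degenerate perverse sheaves on abelian varieties}, arXiv:1204.2247

\medskip\noindent
[W4] Weissauer R., {\it A remark on rigidity of BN-sheaves}, arXiv:1111.6095

\medskip\noindent
[Z1] Zurbuchen B., {\it Equidistribution for Tannakian monodromy groups}, arXiv:2602.21878

\medskip\noindent
[Z2] Zurbuchen B., {\it Spreading out perverse sheaves}, arXiv:2610.06707

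\end{document}
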